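\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[superscript]{cite}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\renewcommand{\refname}{references}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fp}{\mathfrak p}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Gtwo}{\mathrm G_2}
\newcommand{\wt}{\operatorname{wt}}

\begin{document}

\begin{center}
\LARGE Quadratic FRT Relations for\\ Quantum Groups over Arbitrary Rings\bigskip\\
\normalsize Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}\normalsize
For every simple Lie algebra and every nontrivial Weyl module, we give explicit
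quadratic relations of FRT type that present Lusztig's quantum function algebra,
extended by scalars and diagram automorphisms. The presentation holds over
$\Z[q,q^{-1}]$, hence at every $q$ and in every characteristic. Sasaki's algebra
$\Fun_q(\Gtwo)$ is then identified over every ring on which it is defined.
\end{abstract}

\section{introduction}

A quantum function algebra can be described in two ways. One may take the matrix
coefficients of the modules over a quantized universal enveloping (QUE)
algebra.\cite{Dr,Ji} Lusztig\cite{Lu,LuZ} showed that this gives a Hopf algebra over
$\Z[q,q^{-1}]$. Or one may follow Faddeev, Reshetikhin and Takhtajan\cite{RTF} (FRT)
and impose quadratic relations on a matrix $T$ of generators. The second algebra maps
to the first, and the question is whether its relations are complete.

Sasaki\cite{Sa} considered a module $V$ whose square contains the trivial module and
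$V$ once each. For complex $q$ not a root of unity he obtained a Hopf algebra
$A_{Rgf}$ and a homomorphism from it to the dual QUE-algebra, with $\Gtwo$ as the main
example. He did not determine the kernel. For vector representations, completeness is
known for the classical groups at generic $q$,\cite{Ha} and integrally in types
A and~C.\cite{Ta,Hu} For $\Gtwo$ at generic $q$ it follows from Kuperberg's
work.\cite{Ku} The most general result we know is that of Etingof and
Neshveyev,\cite{EN} who present the quantized automorphism group of any simple Lie
algebra by means of the adjoint module, and outline a method for other modules (see
also Ref.~\citen{DEN}). They deform from $q=1$. This confines them to characteristic
zero and leaves out an unspecified finite set of values of $q$.

Here we give a presentation with no restriction on the type, the highest weight, the
parameter or the ground ring. Let $V=V(\lambda)$ be any nontrivial Weyl module. We ask
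that $T$ be invertible, that it satisfy the RTT relation, and that $T_1T_2$ preserve a
short chain of submodules at the top of $V\otimes V$. Two submodules suffice when
$\lambda$ is fundamental. The resulting algebra is Lusztig's function algebra of the
group generated by the simple group, the scalars and the diagram automorphisms fixing
$\lambda$ (theorem~\ref{main}). In particular the five exceptional groups are
presented over $\Z[q,q^{-1}]$ through their smallest modules. We also obtain the
kernel of Sasaki's homomorphism for every module in his class.

At $q=1$ the theorem is closely related to Demazure's determination of the
automorphisms of flag varieties.\cite{De} Proposition~\ref{local} is modelled on the
local structure theorem\cite{BLV} and on the fundamental theorem of Hopf modules. The
idea that the top components of tensor products control the Chevalley generators comes
from Neshveyev and Tuset,\cite{NT} who built on work of Kazhdan and Lusztig.

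\section{notations and conventions}

Let $\fg$ be a simple complex Lie algebra with simple roots $\alpha_i$, Weyl group
$W$, weight lattice $P$, root lattice $Q$ and positive cone $Q^+$. Short roots have
$(\alpha,\alpha)=2$. We put $q_i=q^{(\alpha_i,\alpha_i)/2}$ and
$\nu_i=\langle\nu,\alpha_i^\vee\rangle$, and $\rho$ is the half sum of the positive
roots. The ground ring $k$ is any commutative ring with a unit $q$, that is, any
algebra over $\cA=\Z[q,q^{-1}]$.

Fix a dominant weight $\lambda\ne0$, and let $\Gamma$ be the group of diagram
automorphisms that fix it. The lattice
\[
X=\{(\nu,n)\in P\oplus\Z:\ \nu-n\lambda\in Q\}
\]
is the weight lattice of the reductive group $G_\lambda\subset GL(V(\lambda))$
generated by the simple group and the scalars. We write $\lambda$ and $\alpha_i$ for
$(\lambda,1)$ and $(\alpha_i,0)$. These form a basis of $X$.

A \emph{module} is an integrable $X$-graded module over Lusztig's divided power form
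of the QUE-algebra, with
\[
\Delta(E_i)=E_i\otimes1+K_i\otimes E_i,\qquad
\Delta(F_i)=F_i\otimes K_i^{-1}+1\otimes F_i .
\]
We denote by $U$ the algebra generated by the $E_i^{(a)}$, the $F_i^{(a)}$ and the
projections onto weight spaces. The parts of weight $\pm\beta$ of its subalgebras
$U^\pm$ are $U^\pm_\beta$. The set of weights of a module is $W$-stable. The Weyl
module $V(\nu)$ has highest weight vector $v_\nu$, and a vector of weight $\nu-\beta$
in it has \emph{depth} $\beta$.

Lusztig's function algebra\cite{LuZ} $\cO=\cO_k(G_\lambda)$ is a Hopf algebra, free
over $k$ and compatible with base change. It is spanned by the matrix coefficients of
the modules $V(\nu)\otimes V(\nu')$. Over a field, its comodules are the modules.

Modules have a braiding, equal to the flip composed with
\begin{equation}\label{R}
\cR=q^{(\wt,\wt)}\Bigl(1+\sum_{\beta>0}\Theta_\beta\Bigr),\qquad
\Theta_\beta\in U^-_\beta\otimes U^+_\beta
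\end{equation}
(Ref.~\citen{Lu}, Chap.~32). In this formula we use the integral symmetric form on $X$
that takes the usual values on $X\times Q$ and gives $(\lambda,1)$ square zero. This
only rescales the $R$-matrix of $V(\lambda)$.

For a vector $m$ in a right comodule over a Hopf algebra $B$, and a functional
$\phi$, the matrix coefficient is $c_{\phi,m}\in B$. Given a Hopf map $B\to\cO$,
an element $u\in U$ acts on $B$ by the \emph{left translation}
$c_{\phi,m}\mapsto c_{\phi\circ u,m}$ and by the \emph{right translation}
$c_{\phi,m}\mapsto c_{\phi,um}$. If $\phi$ is supported in weight $\nu'$ and $m$ has
weight $\nu$, we call $c_{\phi,m}$ \emph{homogeneous}, of left weight $\nu'$, right
weight $\nu$ and \emph{degree} $\nu'-\nu$.

We need the following facts on a tensor product $M$ of Weyl modules
(Ref.~\citen{Lu}, Chaps.~20 and 27).
\begin{itemize}
\item[(C1)] $M$ has a canonical basis, defined over $\cA$ and indexed by the tensor
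product of the crystals. It is unitriangular with respect to the product of the
canonical bases of the factors. If $b$ is canonical in $M$, then $b\otimes v_\mu$ is
canonical in $M\otimes V(\mu)$.
\item[(C2)] Let $\Sigma$ be an upward closed set of dominant weights of $M$. The
submodule generated by the weight spaces $M_\nu$, $\nu\in\Sigma$, is spanned by the
canonical elements in the crystal components with highest weights in $\Sigma$. In this
way one gets a \emph{Weyl filtration} of $M$ by $k$-direct summands, whose quotients
are Weyl modules with the classical multiplicities.
\item[(C3)] If submodules of $M$ and $M'$ are spanned by canonical elements, so is
their tensor product.
\item[(C4)] The crystal operator $\tilde f_j$ acts on the first factor of
$b\otimes b'$ exactly when $\varepsilon_j(b)\ge\varphi_j(b')$.
\end{itemize}

For a dominant $\mu$ we put $V_n=V(n\mu)$, $\eta=v_\mu$ and
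$\eta_n=\eta^{\otimes n}$. By (C2), $V(\nu+\mu)$ is the submodule of
$V(\nu)\otimes V(\mu)$ generated by the top weight space. Thus
$V_n=U\eta_n\subset V_1^{\otimes n}$. For $0\le c\le\mu_i$, let
$Y_{i,c}\subset V_1\otimes V_1$ be the submodule generated by the weight spaces of
weights $2\mu-a\alpha_i$, $0\le a\le c$.

\begin{proposition}\label{based}
\begin{itemize}
\item[(a)] $V_n$ is the intersection of the submodules
$V_1^{\otimes a}\otimes V_2\otimes V_1^{\otimes(n-2-a)}$.
\item[(b)] If $\beta$ has height at most $n'\le n$, then $f\eta_n\mapsto f\eta_{n'}$,
$f\in U^-_\beta$, is a bijection between the spaces of depth $\beta$ in $V_n$ and
$V_{n'}$.
\item[(c)] If $y\otimes\eta\in\sum_iY_{i,c_i}$, then every depth occurring in $y$ has
the form $a\alpha_i+\gamma$, where $a\le c_i$ and $\gamma$ is a sum of simple roots
$\alpha_j$ with $\mu_j=0$. If $\mu$ is regular, $y\in V(\nu)$ and
$y\otimes\eta\in V(\nu+\mu)$, then $y\in kv_\nu$.
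\item[(d)] Let $k$ be a field and $C_n\subset V_n$ submodules with
$C_{n+1}\subset C_n\otimes V_1$. If $\eta_n\notin C_n$ for some $n$, then $C_r=0$ for
all large $r$.
\end{itemize}
\end{proposition}

For generic $q$, part (a) is the quadraticity of quantum flag algebras.\cite{Br}

\begin{proof}
(a) By (C2) and (C3) the intersection is spanned by the canonical elements
$b_1\otimes\dots\otimes b_n$ all of whose adjacent pairs lie in the crystal of $V_2$.
If such an element is of highest weight, then so are its right tails. Hence
$b_n=\eta$, then $b_{n-1}=\eta$, and so on. There is only one crystal component.

(b) The map is the contraction of the first $n-n'$ factors with the functional
$\eta^*$ dual to $\eta$, and it is surjective. Over $\mathbb Q(q)$ the annihilator of
$\eta_n$ in $U^-$ is generated by the $F_j^{n\mu_j+1}$. So the two free modules have
the same rank.

(c) By (C1) and (C2) we may take $y=b$ canonical. Then $b\otimes\eta$ lies in the
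component of $\tilde f_i^a\eta\otimes\eta$ for some $a\le c_i$. By (C4) it is reached
from there by operators $\tilde f_j$ acting on the first factor, and $\tilde f_j$ acts
on the first factor of $b'\otimes\eta$ only if $\varepsilon_j(b')\ge\mu_j$. Suppose
this happens with $\mu_j>0$ and $b'$ of depth $a\alpha_i+\gamma$. Then $j=i$ and
$a=\mu_i$, and $\tilde e_i^{\,a}b'$ has depth $\gamma$, which forces $\gamma=0$. So
$b'=\tilde f_i^{\mu_i}\eta$ and $\tilde f_ib'=0$. Therefore only operators with
$\mu_j=0$ are used. In the second statement no operator acts on the first factor of
$v_\nu\otimes\eta$.

(d) The braid group acts on $V_r$ by scalars. Naturality of the braiding therefore
gives $C_r\subset V_1^{\otimes a}\otimes C_n\otimes V_1^{\otimes(r-n-a)}$ for all $a$.
The module $C_n$ has no weight in $W(n\mu)$. So the coefficient of
$b_1\otimes\dots\otimes b_r$ vanishes on $C_r$ whenever $n$ consecutive factors equal
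one and the same extremal vector. In the path model,\cite{Li,Ka} an element of the
crystal of $V_r$ is a concatenation of $r$ paths of shape $\mu$ forming a
Lakshmibai--Seshadri path of shape $r\mu$. Such a path has at most $|W|$ straight
segments. For large $r$, every element of the crystal of $V_r$ thus has a block of the
above kind. By unitriangularity, a vector of $V_r$ is determined by its coefficients
at these elements. Hence $C_r=0$.
\end{proof}

\section{a class of FRT quantum groups}

Let $V=V(\lambda)$ have a weight basis $v_1=v,v_2,\dots,v_N$, where $v=v_\lambda$. Let
$R$ be the matrix of $\cR$ on $V\otimes V$, and $\widehat R$ its composite with the
flip.

\begin{definition}
For $c\ge0$, let $Y_c\subset V\otimes V$ be the submodule generated by the weight
spaces of weights $2\lambda-a\alpha_i$, for all $i$ and $0\le a\le\min(c,\lambda_i)$.
\end{definition}

Thus $Y_0=V(2\lambda)$, and the chain stops at $c=\max_i\lambda_i$. By (C2), each
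$Y_c$ is a $k$-direct summand and is compatible with base change.

\begin{definition}
Let $A_R$ be the $k$-algebra generated by the entries of an $N\times N$ matrix
$T=(t_{ab})$ and of its inverse, subject to
\begin{equation}\label{RTT}
RT_1T_2=T_2T_1R.
\end{equation}
Let $A_{RY}$ be its quotient by the relations
\begin{equation}\label{Y}
\sum_{a,b,a',b'}\phi^{ab}\,t_{aa'}t_{bb'}\,y^{a'b'}=0
\qquad(y\in Y_c,\ \ \phi(Y_c)=0,\ \ c\ge0).
\end{equation}
\end{definition}

The algebra $A_R$ is a Hopf algebra with $\Delta(t_{ab})=\sum_ct_{ac}\otimes t_{cb}$
and $S(T)=T^{-1}$. This is Proposition~3.6 and Remark~3.7 of Ref.~\citen{EN}, whose
proof consists of matrix identities valid over any $k$. Sending $T$ to the matrix of
coefficients of $V$ gives a Hopf map $\pi:A_R\to\cO$.

Relation (\ref{RTT}) says that the braiding of $V\otimes V$ is colinear. This property
passes to duals and tensor products. So $A_R$ is coquasitriangular, as is every Hopf
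quotient through which $\pi$ factors, and their antipodes are bijective. In view of
(\ref{R}), colinearity of the braiding means that homogeneous elements satisfy
\begin{equation}\label{comm}
xy=q^{n}yx+\sum_ry_rx_r,\qquad n=(\nu_x,\nu_y)-(\nu'_x,\nu'_y),
\end{equation}
where $\nu$ and $\nu'$ denote right and left weights. Here $y_r$ is obtained from $y$
by translations from $U^+$ on both sides, $x_r$ is obtained from $x$ by translations
from $U^-$ on both sides, and
\[
\deg y_r=\deg y-\beta_r,\qquad\deg x_r=\deg x+\beta_r,\qquad\beta_r>0.
\]
Likewise $yx=q^{-n}xy+\sum_rx_ry_r$, with other terms of the same kind. Consequently,
\begin{equation}\label{swap}
EE'=E'E
\end{equation}
if $E$ is spanned by homogeneous elements and stable under $U^+$ on both sides, and
$E'$ is stable under all translations.

The next proposition follows the argument of Ref.~\citen{BG}, Sec.~I.8.

\begin{proposition}\label{noeth}
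If $k$ is noetherian, then $A_R$ is left and right noetherian.
\end{proposition}
\begin{proof}
For an entry $x$ of $T$ or $T^{-1}$, let $d(x)$ be the height of its degree. Filter
$A_R$ by giving $x$ the weight $C-d(x)^2$, with $C$ large. If $d(y)\le d(x)$, then
$d(y_r)^2+d(x_r)^2>d(y)^2+d(x)^2$, so the sum in (\ref{comm}) is of lower order. The
associated graded algebra is thus generated by finitely many elements that commute up
to powers of $q$, and it is noetherian.
\end{proof}

\begin{proposition}\label{onto}
$A_{RY}$ is a Hopf quotient of $A_R$, and $\pi$ induces a surjection $A_{RY}\to\cO$.
\end{proposition}
\begin{proof}
We may take $k=\cA$. Relations (\ref{Y}) say that $T_1T_2$ is block triangular, so
they generate a biideal, and $\pi$ kills it. Over a noetherian ring a square matrix
with a left inverse is invertible. Hence the inverse of $T_1T_2$ over $A_{RY}$ is
block triangular too, and the biideal is stable under $S$.

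Let $\delta=(0,N)\in X$. The rank one module $V(\delta)$ occurs in the Weyl filtration
of $V^{\otimes N}$. So the image of $\pi$ contains its coefficient, and by the
antipode also the inverse of that coefficient. Since $V$ is a faithful representation
of $G_\lambda$ over $\C$, for every dominant $\nu$ some $V(\nu+r\delta)$ occurs in the
Weyl filtration of a tensor power of $V$. Therefore the image contains the
coefficients of all Weyl modules, and these generate $\cO$.
\end{proof}

Each $\sigma\in\Gamma$ acts on $U$, and acts on $V$ by $\sigma(uv)=\sigma(u)v$. The
operator $\sigma\otimes\sigma$ commutes with $R$ and preserves every $Y_c$. So
$T\mapsto\sigma$ defines a character $\chi_\sigma$ of $A_{RY}$. Let
$\cO_k(G_\lambda\rtimes\Gamma)$ be the Hopf algebra of matrix coefficients of
$U\rtimes\Gamma$. As an algebra it is a product of copies of $\cO$ indexed by
$\Gamma$. Regarding $V$ as a module over $U\rtimes\Gamma$, we get a Hopf map
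\[
\tilde\pi:A_{RY}\longrightarrow\cO_k(G_\lambda\rtimes\Gamma),
\]
whose component at $\sigma$ is $h\mapsto\pi(h_{(1)})\chi_\sigma(h_{(2)})$.

\section{connection with the QUE-algebras}

We now show that $\tilde\pi$ is an isomorphism. Until the last step, $k$ is an
algebraically closed field. A Hopf quotient $B$ of $A_R$ through which $\pi$ factors
is called \emph{intermediate}, and $K$ denotes the kernel of $B\to\cO$.
\emph{Comodule} means finite dimensional right $B$-comodule. The algebra $B^*$, which
contains $U$, acts on comodules, and $\perp$ denotes the annihilator in $B^*$.

It may help to think of $B$ as the function algebra of a group $G'\supset G_\lambda$.
We first show that $G'=G_\lambda P'$, where $P'$ is the stabilizer of a highest weight
line. Next we show that $P'$ cannot lower weights, from which it follows that
$G_\lambda$ is normal in $G'$. The same two steps for a regular weight then identify
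the identity component of $G'$.

\begin{definition}
A dominant $\mu\in X$ with some $\mu_i>0$ is \emph{admissible} if $V(\mu)$ is given a
comodule structure inducing its module structure, and $V(2\mu)$ is a subcomodule of
$V(\mu)\otimes V(\mu)$. For such $\mu$ put
\[
t=c_{\eta^*,\eta},\qquad s_a=c_{\phi_a,\eta},\qquad
J=J_\mu=\sum_aBs_a,\qquad\fp=J^\perp,
\]
where $\phi_a$ runs through a weight basis of the functionals on $V(\mu)$ that kill
$\eta$.
\end{definition}

By proposition~\ref{based}(a), all $V_n$ are then subcomodules. On $V_2$ the
functionals $\phi_a\otimes\eta^*$ and $\eta^*\otimes\phi_a$ differ by a power of $q$,
so $s_a$ and $t$ commute up to a power of $q$. By (\ref{swap}) the ideal $J$ is
two-sided, and it is clearly a coideal. The antipode axioms give
$S(t)t\equiv1\equiv tS^{-1}(t)$ and $S(s_a)t\equiv0$ modulo $J$. Hence $B/J$ is a Hopf
algebra in which $t$ is grouplike.

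Thus $\fp$ is the algebra of those $p\in B^*$ that preserve $M\otimes\eta$ for every
comodule $M$. Tensor products of $\fp$-stable subspaces are $\fp$-stable, and
$\fp(x\otimes\eta_n)=\fp x\otimes\eta_n$.

\begin{proposition}\label{local}
Let $\mu$ be admissible, and let $I$ be a right ideal of $B$ stable under left
translations. Put $\fa=I^\perp$ and $\fa_0=(I+J)^\perp$. Let $m$ be a vector in a
comodule $M$.
\begin{itemize}
\item[(a)] Let $\Lambda$ be a finite downward closed subset of $Q^+$. For all large
$n$, every $z\in\fa(m\otimes\eta_n)$ whose components in $V_n$ have depths in
$\Lambda$ belongs to $\sum_{\beta\in\Lambda}U^-_\beta(\fa_0m\otimes\eta_n)$.
\item[(b)] $\fa m=U\fa_0m$. Consequently, an element of $B$ all of whose left
translates lie in $I+J$ belongs to $I$.
\end{itemize}
\end{proposition}
\begin{proof}
(a) The space $N_n=\fa(m\otimes\eta_n)$ is a submodule of $M\otimes V_n$. Contraction
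of the last $n'$ factors with a functional $s$ maps $N_{n+n'}$ into $N_n$. Indeed, it
replaces $\xi\in\fa$ by $h\mapsto\xi(hc_{s,\eta_{n'}})$, which is again in $\fa$. In
particular the spaces $\{x:x\otimes\eta_n\in N_n\}$ decrease with $n$. Let $M^\infty$
be their common value for $n\ge n_0$.

By proposition~\ref{based}(b) we can choose, for each $\beta$, elements
$f_r\in U^-_\beta$ such that the $f_r\eta_n$ are a basis of the space of depth $\beta$
whenever $n$ is at least the height of $\beta$. Let $n-n_0$ exceed all heights in
$\Lambda$. Take a depth $\beta$ of maximal height occurring in $z$, and write the
corresponding component as $\sum_rx_r\otimes f_r\eta_n$. Contract the last $n-n_0$
factors of $z$ with the functional dual to $f_r\eta_{n-n_0}$. The other depths
contribute nothing, and the result is $x_r\otimes\eta_{n_0}$. Hence
$x_r\in M^\infty$. Now $f_r(x_r\otimes\eta_n)$ lies in $N_n$, and equals
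$x_r\otimes f_r\eta_n$ plus terms of smaller depth. Subtracting and repeating, we
reach
\begin{equation}\label{expand}
z=\sum_rf_r(x_r\otimes\eta_n),\qquad x_r\in M^\infty,
\end{equation}
where the $f_r$ belong to depths in $\Lambda$.

It remains to prove $M^\infty\subset\fa_0m$. If $\phi$ kills $\fa_0m$, then
$c_{\phi,m}\in I+J$. Since $s_a$ and $t$ commute up to a scalar, there are $h_a\in B$
with
\[
c_{\phi,m}t^n\equiv\sum_ah_as_at^{n-1}\pmod I\qquad(n\ge1).
\]
Let $\phi$ run through a basis of such functionals. Choose a vector $m'$ in a comodule
$M'$ such that every $h_a$ that arises is of the form $c_{\psi,m'}$. Put
$\widetilde M=M\oplus M'$ and $\tilde m=(m,m')$. If $\xi\in\fa$ and
$\xi(\tilde m\otimes\eta_n)=(x,x')\otimes\eta_n$, then
\[
\phi(x)=\xi(c_{\phi,m}t^n)=\sum_a\xi(h_as_at^{n-1})=0.
\]
So $\widetilde M^\infty$ projects into $\fa_0m$.

Now let $x$ be a weight vector of the graded space $M^\infty$. Lift $x\otimes\eta_n$
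to a weight vector of $\fa(\tilde m\otimes\eta_n)$. Its depths in $V_n$ are bounded
independently of $n$, because $\widetilde M$ has finitely many weights. For large $n$
we apply (\ref{expand}) to the lift and project. This gives
$x\otimes\eta_n=\sum f_r(x_r\otimes\eta_n)$ with $x_r\in\fa_0m$. Comparing components
of maximal depth, we see that only the term of depth zero can occur. Thus
$x\in\fa_0m$.

(b) Put $M''=U\fa_0m\subset\fa m$. Let $C_n\subset V_n$ be the smallest subspace such
that the image of $N_n$ in $(M/M'')\otimes V_n$ lies in $(M/M'')\otimes C_n$. It is a
submodule, and $C_{n+1}\subset C_n\otimes V_1$. A weight vector of $N_n$ with a
nonzero component in $M\otimes\eta_n$ has depths bounded independently of $n$. For
large $n$ it lies in $M''\otimes V_n$ by (a). Hence $\eta_n\notin C_n$, and
proposition~\ref{based}(d) gives $C_r=0$ for some $r$.

So, if $\phi$ kills $M''$, then $c_{\phi,m}c_{s,\eta_r}\in I$ for all $s\in V_r^*$.
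The elements $c_{s,\eta_r}$ generate $B$ as a right ideal, by the identity
$h_{(2)}S^{-1}(h_{(1)})=\epsilon(h)$ for $h=t^r$. Therefore $c_{\phi,m}\in I$, that
is, $\phi$ kills $\fa m$. Finally, if all left translates of $c_{\phi,m}$ lie in
$I+J$, then $\phi$ kills $U\fa_0m=\fa m$.
\end{proof}

A \emph{level} is a nonzero additive map $\ell:Q\to\Z$ with $\ell(\alpha_i)\ge0$ for
all $i$.

\begin{proposition}\label{raise}
Let $\mu$ be admissible, and let $\ell$ be a level with $\ell(\alpha_i)>0$ exactly
when $\mu_i>0$. Suppose that $\fp v=kv$ in $V$, and that for all $i$ and $a$ the
depths occurring in $\fp F_i^{(a)}\eta$ have level at most $a\ell(\alpha_i)$. Then $J$
contains every homogeneous $x$ with $\ell(\deg x)<0$.
\end{proposition}
\begin{proof}
We claim that for any vector $x$ in a comodule
\begin{equation}\label{pF}
\fp F_i^{(a)}x\subset\sum_{\ell(\beta)\le a\ell(\alpha_i)}U^-_\beta\,\fp x .
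\end{equation}
If $\mu_i=0$, this holds because $F_i^{(a)}\in\fp$. Otherwise, expand
$F_i^{(a)}(x\otimes\eta^{\otimes n})$ by the coproduct. In each term at most $a$ of
the last $n$ factors differ from $\eta$. So the depths in $V_n$ of
$\fp F_i^{(a)}(x\otimes\eta_n)$ have bounded height, and by hypothesis they have level
at most $a\ell(\alpha_i)$. Let $D$ be the right-hand side of (\ref{pF}).
Proposition~\ref{local}(a) with $I=0$ shows that
$\fp F_i^{(a)}(x\otimes\eta_n)\subset D\otimes V_n$ for large $n$. Up to a unit,
$F_i^{(a)}x\otimes\eta_n$ differs from $F_i^{(a)}(x\otimes\eta_n)$ by terms in
$F_i^{(c)}x\otimes V_n$ with $c<a$. Induction on $a$ proves (\ref{pF}).

The module $V$ is spanned by monomials in the $F_i^{(a)}$ applied to $v$. By
(\ref{pF}), $\fp$ never increases the level of the depth in $V$. This means that
$t_{ab}\in J$ when $\ell(\deg t_{ab})<0$. The proposition follows, since $J$ is a Hopf
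ideal, $S$ preserves degrees, and the $t_{ab}$ and $S(t_{ab})$ generate $B$.
\end{proof}

From now on we assume the following about $B$. It is inherited by intermediate
quotients.

\begin{assumption}\label{ass}
The weight $\lambda$ is admissible for the comodule structure given by $T$, and for
some level $\ell$ the ideal $J_\lambda$ contains every homogeneous $x$ with
$\ell(\deg x)<0$.
\end{assumption}

\begin{proposition}\label{verify}
The assumption holds for $A_{RY}$. It holds for $A_R$ if $q^{2n}\ne1$ for
$1\le n\le2(\lambda,\lambda+\rho)$.
\end{proposition}
\begin{proof}
For $A_{RY}$, the weight $\lambda$ is admissible because $Y_0$ is a subcomodule. Let
$\ell(\alpha_i)=1$ if $\lambda_i>0$, and $\ell(\alpha_i)=0$ otherwise. We have
$F_i^{(a)}v\otimes v\in Y_a$, hence $\fp F_i^{(a)}v\otimes v\subset Y_a$. So
proposition~\ref{based}(c) supplies the hypothesis of proposition~\ref{raise}.

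For $A_R$, consider a quotient $V(\nu)$, $\nu\ne2\lambda$, in the Weyl filtration of
$V\otimes V$. The scalar by which $\widehat R^2$ acts on $V(2\lambda)$ is $q^{2n}$
times its scalar on $V(\nu)$, where, with the usual form on $P$,
\[
2n=(2\lambda,2\lambda+2\rho)-(\nu,\nu+2\rho),\qquad1\le n\le2(\lambda,\lambda+\rho).
\]
So $V(2\lambda)$ is a generalized eigenspace of $\widehat R^2$, and hence a
subcomodule.

Put $\ell(\beta)=(\lambda,\beta)$. Suppose that some $x=t_{ab}\notin J$ has
$n=-\ell(\deg x)>0$, and choose it with $n$ maximal. Apply (\ref{comm}) to the pair
$(x,t)$. Each correction term contains a combination of the $s_a$, so
$xt\equiv q^ntx$ modulo $J$. Now apply it to the pair $(t,x)$. A nonzero correction
term has $\beta_r$ equal to a nonzero depth of $V$, so $\ell(\beta_r)>0$. Its first
factor then lies in $J$ by the choice of $x$. Thus $tx\equiv q^nxt$, and
$(1-q^{2n})xt\in J$. Since $n\le2(\lambda,\lambda)$ and $t$ is invertible modulo $J$,
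we get $x\in J$, a contradiction. We conclude as in proposition~\ref{raise}.
\end{proof}

\begin{proposition}\label{normal}
Let $I=0$ or $I=K^2$. An element of $B/I$ that is invariant under left translations is
invariant under right translations.
\end{proposition}
\begin{proof}
The left invariants form a module under right translations, with weights in $Q$. Let
$\nu$ be a weight of this module. Represent a nonzero vector of weight $\nu$ by a
homogeneous $x\in B$ of degree $-\nu$. If $\ell(\nu)>0$, then $x\in J_\lambda$. All
left translates of $x$ then lie in $I+J_\lambda$, so $x\in I$ by
proposition~\ref{local}(b), which is absurd. Hence $\ell(w\nu)\le0$ for all $w\in W$.
As $\sum_ww\nu=0$, all these numbers vanish, and so $\nu=0$. A module whose only
weight is zero is trivial.
\end{proof}

\begin{proposition}\label{idem}
If $K=K^2$, then $K$ is generated by a central idempotent $e$ that is invariant under
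all translations.
\end{proposition}
\begin{proof}
By proposition~\ref{noeth}, $K$ is generated by a finite dimensional subspace stable
under all translations. Order a homogeneous basis $x_1,\dots,x_r$ of it by increasing
height of the degree, and let $E_j$ be the span of $x_1,\dots,x_j$. By (\ref{swap}),
$K_j=E_jB=BE_j$ is an ideal and $KK_j=E_jK$.

Suppose that $K(1-a)\subset K_j$ for some $a\in K$. This holds for $j=r$. Then
\[
x_j(1-a)\in K^2(1-a)\subset KK_j\subset x_jK+K_{j-1}.
\]
So $x_j(1-a')\in K_{j-1}$ for some $a'\in K$, and therefore
$K(1-a)(1-a')\subset K_{j-1}$. Descending to $j=0$, we find a right identity of $K$.
Symmetrically there is a left identity. Thus $K$ has an identity $e$, which is a
central idempotent of $B$.

Let $\kappa:B\to\cO\otimes B$ be the left coaction. The space $\cO\otimes K$ is
spanned by $(\cO\otimes1)\kappa(K)$, so $\kappa(e)$ is a right identity of it. Hence
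$\kappa(e)=1\otimes e$, and proposition~\ref{normal} finishes the proof.
\end{proof}

\begin{proposition}\label{rigid}
Suppose that, in every comodule, each submodule generated by weight spaces is a
subcomodule. Then $K=0$.
\end{proposition}
\begin{proof}
Let $\nu$ be admissible and $\nu_i>0$. Then $2\nu$ is admissible. So is
$4\nu-\alpha_i$, since $V(4\nu-\alpha_i)$ is the quotient $Y_{i,1}/Y_{i,0}$ inside
$V(2\nu)\otimes V(2\nu)$. This weight is positive at every node where $\nu$ is, and at
all neighbours of $i$. Starting from $\lambda$, we therefore reach a regular
admissible weight $\mu$. Let $J=J_\mu$.

The submodules $V(\lambda+\mu)\subset V\otimes V_1$ and
$Y_{i,a}\subset V_1\otimes V_1$ are subcomodules. By proposition~\ref{based}(c),
\[
\fp v=kv,\qquad\fp F_i^{(a)}\eta\subset\sum_{c\le a}kF_i^{(c)}\eta .
\]
So proposition~\ref{raise} applies to every strictly positive level, and $B/J$ has
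degrees in $Q^+$ only. Moreover, proposition~\ref{local}(a) with
$\Lambda=\{c\alpha_i:c\le a\}$ gives, for any $x$ and large $n$,
\begin{equation}\label{string}
\fp F_i^{(a)}(x\otimes\eta_n)\subset\sum_{c\le a}F_i^{(c)}(\fp x\otimes\eta_n).
\end{equation}

Let $B_0$ be the quotient of $B/J$ by its elements of nonzero degree. It is a Hopf
algebra, isomorphic to the degree zero part of $B/J$, and it is commutative by
(\ref{comm}). The algebra $B_0^*\subset\fp$ preserves weights. Say that a weight
vector $x\ne0$ has \emph{type} $g$ if its $B_0$-coaction is $x\otimes g$. The vectors
$v$, $\eta$ and $F_i\eta$ span weight spaces. So they have types, say $g_v$, $g_\eta$
and $g_\eta g_i$, where all these elements are grouplike.

Let $x$ have type $g$. Then $\fp x$ is the sum of $kx$ and of vectors of higher
weights. Comparing weights in (\ref{string}), we see that $B_0^*$ preserves the line
through $F_i^{(a)}(x\otimes\eta_n)$. Decompose this vector by the weights of its $n+1$
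tensor factors. All nonzero components have the same type. Up to powers of $q$, two of
the components are
\[
F_i^{(a)}x\otimes\eta_n\qquad\text{and}\qquad
x\otimes(F_i\eta)^{\otimes a}\otimes\eta_{n-a}.
\]
Hence $F_i^{(a)}x$ is zero or has type $gg_i^a$.

It follows that $V$ has a basis whose types are monomials in $g_v$ and the $g_i$. So
$B_0$ is generated by these elements and their inverses. The restriction
$B\to\cO\to k[X]$ to the torus factors through $B_0$, and sends them to the basis
$\lambda,-\alpha_i$ of $X$. Therefore $B_0=k[X]$. In particular, every element of $K$
of degree zero lies in $J$.

The Hopf module $K/K^2$ is generated over $\cO$ by its left invariants. These have
degree zero by proposition~\ref{normal}, so they have representatives in $J$. By
proposition~\ref{local}(b) they vanish, and $K=K^2$. The idempotent $e$ of
proposition~\ref{idem} is invariant and of degree zero, so it lies in $J$ as well. By
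proposition~\ref{local}(b) again, $e=0$.
\end{proof}

\begin{proposition}\label{open}
$K=K^2$.
\end{proposition}
\begin{proof}
The quotient $B'=B/\bigcap_nK^n$ is an intermediate Hopf algebra. It suffices to show
that it satisfies the hypothesis of proposition~\ref{rigid}.

By proposition~\ref{normal}, $K/K^2$ is generated over $\cO$ by elements invariant on
both sides. By (\ref{comm}) they commute with $\cO$. Hence each $K^j/K^{j+1}$ is also
generated by elements invariant on both sides. The fundamental theorem of Hopf modules
shows that it is a direct sum of copies of $\cO$ as an $\cO$-bicomodule.

Let $M$ be a $B'$-comodule and $L\subset M$ a submodule generated by weight spaces.
These weights do not occur in $M/L$, so $\mathrm{Hom}_U(L,M/L)=0$. The coaction
induces a map of modules from $L$ to the cotensor product
$(M/L)\,\square_\cO\,(B/K^n)$. Cotensoring is left exact, so the target has a finite
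filtration whose quotients embed in sums of copies of $M/L$. The map is therefore zero
for every $n$, and $L$ is a $B'$-subcomodule.
\end{proof}

\begin{theorem}\label{main}
Let $\fg$ be any simple Lie algebra, $\lambda\ne0$ any dominant weight, $k$ any
commutative ring and $q$ any unit of $k$.
\begin{itemize}
\item[(a)] The map $\tilde\pi:A_{RY}\to\cO_k(G_\lambda\rtimes\Gamma)$ is an
isomorphism of Hopf algebras.
\item[(b)] If $q^{2n}-1$ is a unit for $1\le n\le2(\lambda,\lambda+\rho)$, then
$A_R=A_{RY}$; that is, (\ref{Y}) follows from (\ref{RTT}).
\end{itemize}
\end{theorem}
\begin{proof}
Let $B=A_{RY}$ in case (a) and $B=A_R$ in case (b). In both cases we show that
$\tilde\pi$ is an isomorphism on $B$. First let $k$ be an algebraically closed field,
so that the assumption~\ref{ass} holds by proposition~\ref{verify}.

\emph{The group of components.} Let $Z\subset B$ be the algebra of left invariants.
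The antipode exchanges left and right invariants. By proposition~\ref{normal} the two
therefore coincide, and $Z$ is a Hopf subalgebra. It is central by (\ref{comm}). By
propositions~\ref{idem} and \ref{open}, $e_1=1-e$ lies in $Z$ and $Be_1\simeq\cO$. The
invariants of $\cO$ are the scalars, so $ze_1=\epsilon(z)e_1$ for $z\in Z$. Thus $Z$
has an integral with $\epsilon(e_1)=1$, and is finite dimensional and
semisimple.\cite{Sw} It is the function algebra of a finite group $\Pi$, and
\[
B=\bigoplus_{\gamma\in\Pi}B_\gamma,\qquad B_\gamma=Be_\gamma,\qquad B_1=\cO,
\]
where the $e_\gamma$ are the primitive idempotents of $Z$.

Each $B_\gamma$ is an $\cO$-bi-Galois object, the Galois maps being inverted by the
antipode of $B$. So the functors $\Phi_\gamma=-\,\square_\cO B_\gamma$ are monoidal
autoequivalences of the category of finite dimensional modules, and they compose
according to the group law of $\Pi$.\cite{Sch} For a comodule $M$, the coaction gives
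a map $M\to\Phi_\gamma(M)$. It is a monoidal natural transformation on a rigid
category, hence an isomorphism.

\emph{An upper bound for $\Pi$.} The category of finite dimensional modules is a union
of module categories of generalized $q$-Schur algebras. Over any field these algebras
are quasi-hereditary, with the Weyl modules as standard modules (Ref.~\citen{Do},
Theorem~5.4). So the Euler form $\sum_i(-1)^i\dim\mathrm{Ext}^i$ is defined on the
Grothendieck ring $\Z[X]^W$, and the Weyl characters are an orthonormal basis.

The functor $\Phi_\gamma$ preserves this form, so it permutes the Weyl characters up
to sign. No signs occur, because it sends modules to modules. It therefore induces an
automorphism of the representation semiring of the complex group $G_\lambda$. Every
such automorphism comes from an automorphism of the based root datum
(Ref.~\citen{Mc}; Ref.~\citen{KLV}, Theorem~1.2). Ours fixes the class of $V$, so it
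comes from an element of $\Gamma$.

Let $\Pi_0$ be the subgroup of those $\gamma$ that act trivially on $\Z[X]^W$. It has
index at most $|\Gamma|$, and $B'=\bigoplus_{\gamma\in\Pi_0}B_\gamma$ is an
intermediate quotient of $B$. Let $M$ be a $B'$-comodule, and $L$ the submodule
generated by the weight spaces of a set $\Sigma$ of weights. Then $L$ is the smallest
submodule such that no composition factor of $M/L$ has a weight in $\Sigma$. For
$\gamma\in\Pi_0$ the functor $\Phi_\gamma$ fixes every simple module up to
isomorphism. So the isomorphism $M\to\Phi_\gamma(M)$ carries $L$ to $\Phi_\gamma(L)$,
and $L$ is a $B'$-subcomodule. Proposition~\ref{rigid} gives $\Pi_0=1$. Hence
$|\Pi|\le|\Gamma|$.

\emph{Identification of $\Pi$.} Each character $\chi_\sigma$ is supported on a single
summand $B_{\gamma(\sigma)}$, and $\sigma\mapsto\gamma(\sigma)$ is a homomorphism
$\Gamma\to\Pi$. If $\gamma(\sigma)=1$, then $\chi_\sigma\in\cO^*$, so $\sigma$
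preserves every submodule of every tensor power of $V$. It then fixes the highest
weights of all quotients of their Weyl filtrations. As in proposition~\ref{onto},
these include all dominant weights up to multiples of $\delta$, and so $\sigma=1$.
Thus $\Gamma\simeq\Pi$. The algebra automorphism
$h\mapsto h_{(1)}\chi_\sigma(h_{(2)})$ carries $B_{\gamma(\sigma)}$ onto $B_1$. So the
component of $\tilde\pi$ at $\sigma$ maps $B_{\gamma(\sigma)}$ isomorphically onto
$\cO$ and kills the other summands. This proves the theorem over algebraically closed
fields, and hence over all fields.

\emph{Arbitrary rings.} By base change we may take $k=\cA$ in case (a), and the
corresponding localization of $\cA$ in case (b). A nonzero finitely generated
$B$-module has a simple quotient. On that quotient each element of $k$ acts by zero or
invertibly, so it is a vector space over a residue field of $k$. Therefore a finitely
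generated $B$-module is zero if it vanishes after base change to every residue field.

The cokernel of $\tilde\pi$ is a finitely generated $B$-module by
proposition~\ref{onto}, so it is zero. The target is free over $k$, so the kernel now
commutes with base change. It is finitely generated by proposition~\ref{noeth}, so it
is zero too.
\end{proof}

\section{$\Fun_q(\Gtwo)$ and the other exceptional groups}

We return to the algebra $A_{Rgf}$ of Ref.~\citen{Sa}. It is generated by the entries
of $T$, subject to (\ref{RTT}) and to the colinearity of four maps
\[
g:k\to V\otimes V,\quad\tilde g:V\otimes V\to k,\quad
f:V\to V\otimes V,\quad\tilde f:V\otimes V\to V .
\]
These are module maps once the second coordinate of $X$ is forgotten. The forms $g$
and $\tilde g$ are nondegenerate, which makes $T$ invertible. So $A_{Rgf}$ is a
quotient of $A_R$. The existence of $f$ forces $\lambda\in Q$. Hence
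\[
\cO_k(G_\lambda)=\cO_k(G_{\rm ad})\otimes k[z,z^{-1}],\qquad\pi(T)=zT^0,
\]
where $G_{\rm ad}$ is the adjoint group and $T^0$ is its matrix of coefficients on
$V$.

\begin{proposition}
Let $k=\C$, let $q$ not be a root of unity, and let $V\otimes V$ contain the trivial
module and $V$ exactly once each. Then
$A_{Rgf}\simeq\cO_\C(G_{\rm ad}\rtimes\Gamma)$. Sasaki's homomorphism is the
projection to the factor $\cO_\C(G_{\rm ad})$. It is injective exactly when no
nontrivial diagram automorphism fixes $\lambda$.
\end{proposition}
\begin{proof}
By theorem~\ref{main}, $A_R$ is a product of copies of $\cO_\C(G_\lambda)$, and in the
factor at $\sigma$ we have $T=zT^0\sigma$. The operator $\sigma$ permutes the
canonical basis, so it fixes the highest and lowest weight vectors. Hence it fixes $g$
and $\tilde g$. By multiplicity one, it multiplies $f$ by a character $\theta(\sigma)$
of $\Gamma\subset S_3$, which must be a sign. It multiplies $\tilde f$ by the same
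sign, since $\tilde ff\ne0$. So in this factor the remaining relations read $z^2=1$
and $z=\theta(\sigma)$. The quotient is $\cO_\C(G_{\rm ad}\rtimes\Gamma)$, with
$\sigma$ acting on $V$ as $\theta(\sigma)\sigma$.
\end{proof}

For example, the kernel is nonzero for the adjoint modules of $\mathrm E_6$ and of
$\mathrm D_n$, $n\ge4$, in agreement with Ref.~\citen{EN}.

For $\Gtwo$, Sasaki lists the structure constants in an $\cA$-basis of the Weyl module
of rank 7. The only denominator in them is $1+q^{-2}$. So $\Fun_q(\Gtwo)=A_{Rgf}$ is
defined whenever $q+q^{-1}$ is a unit.

\begin{proposition}
Over every commutative ring in which $q$ and $q+q^{-1}$ are units, $\Fun_q(\Gtwo)$ is
isomorphic to Lusztig's algebra $\cO_k(\Gtwo)$.
\end{proposition}
\begin{proof}
We may take $k=\cA[(q+q^{-1})^{-1}]$. Generically $V\otimes V$ has components of
dimensions $27$, $14$, $7$ and $1$. The first is $Y_0$, and the first two span $Y_1$.
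So $(\tilde f,\tilde g):V\otimes V\to V\oplus k$ kills $Y_1$. In the tables of
Ref.~\citen{Sa}, $\tilde f^1{}_{23}=q^{-1}+q^{-3}$ and $\tilde g_{17}=q^{-5}$ are
units. The image therefore contains $(v,0)$, hence $V\oplus0$, and it is all of
$V\oplus k$. Since $(V\otimes V)/Y_1$ is free of rank 8, the kernel is exactly $Y_1$.
Thus $T_1T_2$ preserves $Y_1$ over $A_{Rgf}$.

In Sasaki's normalization, $\widehat R$ acts by $q^2$ on $Y_0$ and by $-1$ on
$Y_1/Y_0$. Since $q^2+1$ is a unit, $Y_0=(\widehat R+1)Y_1$, and $T_1T_2$ preserves
$Y_0$ too. So $A_{Rgf}$ is a quotient of $A_{RY}$, which is
$\cO_k(\Gtwo)\otimes k[z,z^{-1}]$ by theorem~\ref{main}. The relation for $\tilde f$
gives $z=1$, because $\tilde f$ is surjective. All the other relations then hold.
\end{proof}

Theorem~\ref{main} itself needs no denominators. For the smallest module of each
exceptional type, $\lambda$ is fundamental, $\Gamma$ is trivial, and (\ref{Y})
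involves only $Y_0$ and $Y_1$. Their ranks are as follows.
\[
\begin{array}{c|ccccc}
 &\Gtwo&\mathrm F_4&\mathrm E_6&\mathrm E_7&\mathrm E_8\\ \hline
V&7&26&27&56&248\\
Y_0&27&324&351&1463&27000\\
Y_1/Y_0&14&273&351&1539&30380
\end{array}
\]
The function algebra of the simply connected group is the quotient of
$\cO_k(G_\lambda)$ by $z-1$. Here $z$ is the central grouplike element of weight
$(0,d)$, and $d$ is the order of $\lambda$ in $P/Q$. For $\Gtwo$, $\mathrm F_4$ and
$\mathrm E_8$, the relation $z=1$ says that $T_1T_2$ induces $T$ on the quotient $V$
of the Weyl filtration of $V\otimes V$. For $\mathrm E_7$ and $\mathrm E_6$ it says
that $T_1T_2$, respectively $T_1T_2T_3$, induces $1$ on the trivial quotient. This
gives finite presentations of all five algebras over $\Z[q,q^{-1}]$.

Neither $Y_0$ alone nor the RTT relation alone would do in general. At $q=1$ over
$\C$, the RTT relation defines $GL(V)$, and for $\Gtwo$ the submodule $Y_0$ is
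preserved by $SO_7$. We do not claim that the bound in theorem~\ref{main}(b) is sharp.

\end{document}
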